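\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypotheses}{Hypotheses}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ce}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
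\newcommand{\frP}{\mathfrak{P}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\chiell}{\chi_{\mathrm{ell}}}

\title{Valuations of elliptic $\frp$-units: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime which neither splits in the imaginary quadratic field $k$ nor divides its class number, and let $L$ be a finite abelian extension of $k$ in which the prime $\frp$ above $p$ splits completely. Bley and Hofer attached two elliptic $\frp$-units to these data and showed that their valuations are the coordinates of the $p$-adic logarithm of an elliptic unit. We give a short proof of this theorem which treats $p=2$ and $p=3$ like all other primes. The proof works at one finite level at a time. Its ingredients are Hilbert's Theorem 90 and an elementary congruence for sums over the $p^n$-torsion of a formal group. It does not use Seiriki's pairing, Coleman's theory or the local reciprocity map.
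\end{abstract}

\noindent
{\bf MS Classification 2020:} 11R27, 11G16, 11G15

\section{Introduction}

The formula studied in this paper owes its interest to the equivariant Tamagawa Number Conjecture (eTNC). To deduce the eTNC from an Iwasawa main conjecture in the presence of trivial zeros, one has to know the valuations of certain derivatives of an Euler system. For cyclotomic units these were computed by Solomon \cite{So92}, whose result enters the work of Burns and Greither \cite{BG03} on abelian extensions of $\Q$. For elliptic units and primes $p$ that split in the imaginary quadratic base field $k$, the analogous formula is due to Bley \cite{Bl04}, who applied it in \cite{Bl06}. Burns, Kurihara and Sano \cite{BKS17} later placed such formulas in the framework of an Iwasawa-theoretic Mazur--Rubin--Sano conjecture.

For a non-split prime the relevant Galois group has rank two over $\Z_p$. The formula in this case was found and proved by Bley and Hofer \cite{BH}, by way of a theorem of Seiriki \cite{Sei15} on Coleman power series. Bullach and Hofer \cite{BuHo} build on \cite{BH} in their proof of the conjecture of \cite{BKS17} for elliptic units. We know of no treatment of the non-split case that is independent of Seiriki's theorem, and our purpose is to give a short one.

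To state the result, let $\frp$ be the only prime of $k$ above $p$, and let $L/k$ be a finite abelian extension in which $\frp$ splits completely. Choose a multiple $\frf$ of the conductor of $L$ which is prime to $\frp$ and modulo which the units of $k$ are distinct. The ray class field $k(\frf)$ contains an elliptic unit $\psi_\frf$. Let $k_\infty$ be the $\Z_p^2$-extension of $k$. If $p$ is prime to the class number $h_k$, then class field theory and the $p$-adic logarithm identify $\Gal(k_\infty/k)$ with a lattice in the completion $k_\frp$. A basis $\gamma_1,\gamma_2$ of this group therefore gives a $\Q_p$-basis $\omega_1,\omega_2$ of $k_\frp$, with coordinate functions $\pi_{\omega_1},\pi_{\omega_2}$. It also gives two elliptic $\frp$-units $\kappa_1,\kappa_2$ in the $p$-completion of $L^\times$, which are defined in Section~\ref{sec:construction}.

\begin{maintheorem}[Bley--Hofer]
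Suppose that $p$ is not split in $k$, that $p\nmid h_k$, and that $\frp$ splits completely in $L$. Let $\frP$ be a prime of $L$ above $\frp$, with valuation $v_\frP$ and associated embedding $j_\frP\colon L\to k_\frp$. Then for $\{i,j\}=\{1,2\}$
\[
\pi_{\omega_i}\bigl(\log_p(j_\frP(\N_{k(\frf)/L}(\psi_\frf)))\bigr)=v_\frP(\kappa_j).
\]
\end{maintheorem}

\begin{remark}
In \cite[Thm.~2.7]{BH} there are additional conditions on $k_\frp$ when $p\le 3$. Our argument has no use for them, so we omit them. Small primes are also covered by \cite{BuHo}, and we claim novelty only for the proof.
\end{remark}

The proof has three steps. Let $\eta_n$ be the elliptic unit in the $n$-th layer of $Lk_\infty/L$. First, after an unramified extension of the local base field, Hilbert's Theorem 90 gives
\[
\eta_n=y_1^{\gamma_2-1}y_2^{\gamma_1-1},
\]
where the valuation of $y_i$ is congruent to that of $\kappa_i$ modulo $p^n$ (Lemma~\ref{lem:90}). Second, let $g$ be an invertible power series on a formal group whose product over the $p^n$-torsion equals $g(0)$. We show that such a decomposition of a \emph{single} value of $g$ determines $\log_p g(0)$ modulo $p^n$ (Theorem~\ref{thm:constant}). Third, a product of theta functions provides a series $g$ which links $\eta_n$ to $\N_{k(\frf)/L}(\psi_\frf)$ (Proposition~\ref{prop:series}).

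Several ideas come from earlier work. Detecting a valuation in the constant term of a power series is the method of \cite{So92} and \cite{Bl04}. The expansion of theta functions on the formal group goes back to Coates and Wiles \cite{CW77}. We owe most to Seiriki's proof, as presented in \cite[Sec.~3]{BH}. From it we take the unramified base change, the product of a power series over the division points, and the factorization $f=1+\rho f_1$ in Lemma~\ref{lem:value}.

The simplification has three sources.
\begin{enumerate}[label=\alph*)]
\item Seiriki first modifies the given element so that it decomposes with \emph{unit} factors. This requires a pairing, its bilinearity, an inductive description of its kernel and local class field theory \cite[Sec.~3.1 and Thm.~3.13]{BH}. We allow the $y_i$ to be non-units, and their valuations are then the very numbers to be computed.
\item We replace Coleman's norm operator by an additive estimate, and we need $g$ at one level only. Coleman's interpolation theorem, relative Lubin--Tate groups and the identification of a Coleman power series in \cite[Prop.~4.1]{BH} all drop out.
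\item We take norms on the complex torus, before localizing. This removes the descent along an unramified extension in \cite[Cor.~3.17]{BH}, as well as the reduction to the case where $L$ is a decomposition field.
\end{enumerate}
No result of \cite{BH} or \cite{Sei15} is used in the proof.

\paragraph{Notation}
Number fields are subfields of the algebraic closure $\Q^c$ of $\Q$ in $\Ce$. The norm of a finite field extension $K'/K$ is $\N_{K'/K}$. If $K$ is a discretely valued field, then $v_K$ is its normalized valuation and $\calO_K$ its valuation ring. For an integral ideal $\frm$ of $k$, the ray class field modulo $\frm$ is $k(\frm)$, and $\sigma(\frc)$ is the Artin symbol of an ideal $\frc$ prime to $\frm$. The logarithm $\log_p\colon\Ce_p^\times\to\Ce_p$ is Iwasawa's.

\section{Formulation of the Main Theorem}

Throughout, $p$ is a prime with $p\calO_k=\frp^e$, where $\frp$ is a prime ideal and $e\in\{1,2\}$. We put $H:=k_\frp$. We fix a finite abelian extension $L/k$ and a multiple $\frf$ of its conductor such that $\frp\nmid\frf$ and $\calO_k^\times\to(\calO_k/\frf)^\times$ is injective. We put $F:=k(\frf)$, and we also fix an integral ideal $\fra$ prime to $6\frf\frp$.

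\subsection{Elliptic units}

For a fractional ideal $\Lambda$ of $k$, viewed as a lattice in $\Ce$, let $\psi(z;\Lambda,\fra)$ be Robert's function \cite{Ro90} attached to the lattices $\Lambda\subseteq\fra^{-1}\Lambda$. For an integral ideal $\frm\ne\calO_k$ prime to $\fra$ put $\psi_\frm:=\psi(1;\frm,\fra)$. This is an element of $k(\frm)^\times$, and one has the norm relations \cite[Sec.~2]{Bl04}
\begin{equation}\label{eq:norm}
\N_{k(\frf\frp^{m+1})/k(\frf\frp^m)}(\psi_{\frf\frp^{m+1}})=
\begin{cases}
\psi_{\frf\frp^m}, & m\ge1,\\
\psi_\frf^{1-\sigma(\frp)^{-1}}, & m=0.
\end{cases}
\end{equation}
The twelfth power $\Theta(z;\Lambda):=\psi(z;\Lambda,\fra)^{12}$ is the theta function of \cite[Ch.~II.2]{dS87}. We need the following standard properties \cite[Ch.~II, 2.3 and 2.4]{dS87}.
\begin{enumerate}[label=(E\arabic*)]
\item The function $\Theta(z;\Lambda)$ is elliptic with respect to $\Lambda$, and its zeros and poles lie in $\fra^{-1}\Lambda$. For $c\in k^\times$ one has $\Theta(cz;c\Lambda)=\Theta(z;\Lambda)$.
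\item If $\frb$ is an integral ideal prime to $\fra$, then
\[
\prod_{t\in\frb^{-1}\Lambda/\Lambda}\Theta(z+t;\Lambda)=\Theta(z;\frb^{-1}\Lambda).
\]
\item The number $\Theta(1;\frm)=\psi_\frm^{12}$ is a unit at all primes not dividing $\frm$. If $\frc$ is an integral ideal prime to $\fra\frm$, then $\Theta(1;\frm)^{\sigma(\frc)}=\Theta(1;\frc^{-1}\frm)$.
\end{enumerate}

\subsection{Construction of elliptic $\frp$-units}\label{sec:construction}

We recall the construction of \cite{BH}, which is made under the following assumptions.

\begin{hypotheses}\leavevmode
\begin{enumerate}[label=(H\arabic*)]
\item The prime $\frp$ is completely split in $L/k$.
\item The class number $h_k$ is prime to $p$.
\end{enumerate}
\end{hypotheses}

Let $s$ be the least integer greater than $e/(p-1)$. Put $K_n:=k(\frf\frp^{s+en})$ for $n\ge0$ and $K_\infty:=\bigcup_nK_n$. By global class field theory $\Gal(K_\infty/F)$ is the inertia group of $\frp$ in $K_\infty/k$, and there is an isomorphism
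\[
\chiell\colon\Gal(K_\infty/F)\longrightarrow\calO_H^\times
\]
which sends $\sigma(\alpha\calO_k)$ to $\alpha$ whenever $\alpha\in\calO_k$ is prime to $\frp$ and $\alpha\equiv1\pmod\frf$. It maps $\Gal(K_\infty/k(\frf\frp^m))$ onto $1+\frp^m\calO_H$ for $m\ge1$.

Let $k_\infty\subseteq\bigcup_mk(\frp^m)$ be the $\Z_p^2$-extension of $k$. It is unramified outside $\frp$, hence totally ramified at $\frp$ by (H2). So $\Gal(K_\infty/F)$ surjects onto $\Gal(k_\infty/k)$, and a comparison of ranks shows that the kernel is the torsion subgroup. We fix elements $\gamma_1,\gamma_2\in\Gal(K_\infty/F)$ which restrict to a $\Z_p$-basis of $\Gal(k_\infty/k)$. We use the same symbols for all their restrictions.

Let $k_n\subseteq k_\infty$ be the fixed field of $\Gal(k_\infty/k)^{p^n}$, and put $L_n:=Lk_n$. By the choice of $s$ we have $1+\frp^{s+en}\calO_H=(1+\frp^s\calO_H)^{p^n}$, so that $L_n\subseteq K_n$. The extension $L_n/L$ is totally ramified at every prime above $\frp$, and
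\[
\Gal(L_n/L)=\langle\gamma_1\rangle\times\langle\gamma_2\rangle\simeq(\Z/p^n\Z)^2 .
\]

\begin{definition}
For $i\in\{1,2\}$ let $L_{i,n}$ be the fixed field of $\gamma_i$ in $L_n$, and put
\[
\eta_n:=\N_{K_n/L_n}(\psi_{\frf\frp^{s+en}}),\qquad \epsilon_{i,n}:=\N_{L_n/L_{i,n}}(\eta_n).
\]
\end{definition}

Let $\{i,j\}=\{1,2\}$. Then $L_{i,n}/L$ is cyclic of degree $p^n$ with generator $\gamma_j$. From \eqref{eq:norm} and (H1) we get $\N_{L_{i,n}/L}(\epsilon_{i,n})=1$. Hilbert's Theorem 90 provides an element $\beta_{i,n}\in L_{i,n}^\times$, unique up to $L^\times$, with
\begin{equation}\label{eq:beta}
\beta_{i,n}^{\gamma_j-1}=\epsilon_{i,n}.
\end{equation}
By \eqref{eq:norm} again, the norm of $\beta_{i,n+1}$ to $L_{i,n}$ is a possible choice of $\beta_{i,n}$. The next definition therefore makes sense.

\begin{definition}
Put $\kappa_{i,n}:=\N_{L_{i,n}/L}(\beta_{i,n})\in L^\times/(L^\times)^{p^n}$ and
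\[
\kappa_i:=(\kappa_{i,n})_n\in\varprojlim_nL^\times/(L^\times)^{p^n}.
\]
\end{definition}

\begin{remark}
The cases admitted in \cite{BH} are $s=1$ (that is, $p\ge5$, or $p=3$ inert), $H=\Q_3(\zeta_3)$ with $s=2$, and $H=\Q_2(\zeta_4)$ with $s=3$. In each of them $H$ contains exactly $|(\calO_k/\frp^s)^\times|$ roots of unity. Hence $\calO_H^\times$ is the direct product of its torsion subgroup and the torsion-free group $1+\frp^s\calO_H$. Any pair of topological generators of $\Gal(K_\infty/K_0)$ is thus an allowed choice of $\gamma_1,\gamma_2$, and with this choice $L_{i,n}$, $\epsilon_{i,n}$ and $\kappa_i$ are the objects of \cite[Sec.~2.2]{BH}. It is shown there that $\kappa_i$ lies in the $p$-completion of the group of $\frp$-units of $L$. This explains the name, but we shall not need it.
\end{remark}

\subsection{Statement of the Main Theorem}

The elements $\omega_i:=\log_p(\chiell(\gamma_i))$, $i=1,2$, form a $\Z_p$-basis of $\log_p(\calO_H^\times)$, and so a $\Q_p$-basis of $H$. By (H1), a prime $\frP$ of $L$ above $\frp$ is induced by a unique $k$-embedding $j_\frP\colon L\to H$. Its normalized valuation extends to a homomorphism $v_\frP\colon\varprojlim_nL^\times/(L^\times)^{p^n}\to\Z_p$. The two equalities of the Main Theorem are the two coordinates of the following identity.

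\begin{theorem}\label{thm:main}
Assume $\mathrm{(H1)}$ and $\mathrm{(H2)}$. For every prime $\frP$ of $L$ above $\frp$,
\[
\log_p\bigl(j_\frP(\N_{F/L}(\psi_\frf))\bigr)=v_\frP(\kappa_2)\,\omega_1+v_\frP(\kappa_1)\,\omega_2 .
\]
\end{theorem}

\section{Computing the constant term of a power series}\label{sec:local}

This section is purely local. Let $M\subseteq\Ce_p$ be the completion of the maximal unramified extension of $H$, and put $A:=\calO_M$. Fix an integer $n\ge1$ and a uniformizer $\varpi$ of $H$, which is also a uniformizer of $M$.

\subsection{Hilbert's Theorem 90 for two generators}

The residue field of $M$ is algebraically closed. Consequently, every Galois extension $M'/M''$ of finite extensions of $M$ is totally ramified and has a surjective norm map \cite[Ch.~X, \S7, Prop.~11 and the examples there]{Ser79}.

\begin{lemma}\label{lem:90}
Let $M'/M$ be a Galois extension with group $\langle\gamma_1\rangle\times\langle\gamma_2\rangle\simeq(\Z/p^n\Z)^2$, and put $N_i(y):=\prod_{\sigma\in\langle\gamma_i\rangle}\sigma(y)$. Let $\eta,\beta_1,\beta_2\in(M')^\times$ be such that $\gamma_i$ fixes $\beta_i$ and $N_i(\eta)=\beta_i^{\gamma_j-1}$ for $\{i,j\}=\{1,2\}$. Then there are $y_1,y_2\in(M')^\times$ with
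\[
\eta=y_1^{\gamma_2-1}y_2^{\gamma_1-1}\qquad\text{and}\qquad v_{M'}(y_i)\equiv v_M(N_j(\beta_i))\pmod{p^n}.
\]
\end{lemma}

\begin{proof}
Since norms are surjective, there is $y_1$ with $N_1(y_1)=\beta_1$. Then $N_1(\eta/y_1^{\gamma_2-1})=1$, and Hilbert's Theorem 90 gives $y_2$ with $\eta=y_1^{\gamma_2-1}y_2^{\gamma_1-1}$. Applying $N_2$ to this equation yields $\beta_2^{\gamma_1-1}=N_2(y_2)^{\gamma_1-1}$. So $N_2(y_2)/\beta_2$ is fixed by $\gamma_1$ as well as by $\gamma_2$.

For both values of $i$ we now have $N_i(y_i)\in\beta_iM^\times$, whence $\N_{M'/M}(y_i)\in N_j(\beta_i)(M^\times)^{p^n}$. The congruence follows because $v_{M'}=v_M\circ\N_{M'/M}$.
\end{proof}

\subsection{Auxiliary results on formal groups}

Let $\calF$ be a one-dimensional commutative formal group of finite height over $A$, equipped with a ring homomorphism $\calO_H\to\mathrm{End}(\calF)$, $a\mapsto[a](T)=aT+\cdots$. Points of $\calF$ are taken in the maximal ideal of the valuation ring of $\Ce_p$. Let $W$ be the kernel of $[p^n]$.

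The first lemma is classical; compare the trace operator of \cite{Co79}. We include a direct proof.

\begin{lemma}\label{lem:trace}
For every $\ell\in A[[T]]$ one has $\sum_{w\in W}\ell(w)\in p^nA$.
\end{lemma}

\begin{proof}
Let $\phi(T)\,dT$, with $\phi\in A[[T]]^\times$, be an invariant differential of $\calF$. Then $\phi([p^n](T))\cdot[p^n]'(T)=p^n\phi(T)$ by \cite[Ch.~IV, Cor.~4.3]{Sil09}. So $[p^n]'$ is $p^n$ times a unit, and the zeros of $[p^n]$ are simple. By Weierstrass preparation $[p^n]=UP$, where $U\in A[[T]]^\times$ and $P=\prod_{w\in W}(T-w)\in A[T]$.

Differentiating, we see that $P'$ lies in the ideal $(p^n,P)$ of $A[[T]]$. The monomials of degree less than $\deg P$ are an $A$-basis of $A[[T]]/(P)$, so $P'\in p^nA[T]$. As $P$ is monic, the expansion
\[
\frac{P'(T)}{P(T)}=\sum_{r\ge0}\Bigl(\sum_{w\in W}w^r\Bigr)T^{-r-1}
\]
has coefficients in $p^nA$. This is the assertion for $\ell=T^r$, and the general case follows by linearity and continuity.
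\end{proof}

\begin{lemma}\label{lem:value}
Let $\tau$ be a torsion point of $\calF$ with $\tau\notin W$.
\begin{enumerate}[label=\alph*)]
\item The element $\tau$ is a uniformizer of $M(\tau)$, and $\calO_{M(\tau)}=A[\tau]$.
\item If $f\in A[[T]]^\times$ and $f(\tau)=1$, then $\sum_{w\in W}\log_pf(w)\in p^nA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be minimal with $[\varpi^m](\tau)=0$. Then $m>en$, so $[\varpi^{m-1}]$ kills $W$. Write $[\varpi](T)=T\,Q(T)$ and put $\rho:=Q\circ[\varpi^{m-1}]$. We have
\[
\rho(\tau)=0\qquad\text{and}\qquad\rho(w)=Q(0)=\varpi\quad\text{for all }w\in W.
\]
In particular $\rho(0)=\varpi$. Since $\rho$ has a zero, it is not $\varpi$ times a unit. By Weierstrass preparation it is therefore a unit times an Eisenstein polynomial. This proves a), and it shows that $\rho$ generates the ideal of power series vanishing at $\tau$.

In b) we may thus write $f=1+\rho f_1$ with $f_1\in A[[T]]$. For $w\in W$ we get $f(w)=1+\varpi f_1(w)$, and so $\log_pf(w)=\ell(w)$ with
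\[
\ell:=\sum_{r\ge1}(-1)^{r-1}\frac{\varpi^r}{r}f_1^r .
\]
If $p^t$ divides $r$, then $r\ge2^t\ge2t\ge et$. Hence the numbers $\varpi^r/r$ lie in $A$. They tend to $0$, so $\ell\in A[[T]]$, and Lemma~\ref{lem:trace} applies.
\end{proof}

\subsection{A congruence for the constant term}

\begin{theorem}\label{thm:constant}
Let $\tau\notin W$ be a torsion point of $\calF$. For $i=1,2$ let $y_i\in M(\tau)^\times$, and let $\sigma_i$ be an automorphism of $M(\tau)/M$ with $\sigma_i(\tau)=[a_i](\tau)$, where $a_i\in\calO_H^\times$. Suppose that $g\in A[[T]]^\times$ satisfies
\[
g(\tau)=y_1^{\sigma_1-1}y_2^{\sigma_2-1}\qquad\text{and}\qquad\prod_{w\in W}g(w)=g(0).
\]
Then, with $\nu_i:=v_{M(\tau)}(y_i)$,
\[
\log_pg(0)\equiv\nu_1\log_pa_1+\nu_2\log_pa_2\pmod{p^nA}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:value}\,a) we can write $y_i=b_i(\tau)$ with $b_i\in T^{\nu_i}A[[T]]^\times$. Put
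\[
h(T):=\frac{b_1([a_1](T))}{b_1(T)}\cdot\frac{b_2([a_2](T))}{b_2(T)}.
\]
The series $[a_i](T)/T$ is a unit with constant term $a_i$. Hence $h\in A[[T]]^\times$ and $h(0)=a_1^{\nu_1}a_2^{\nu_2}$. Since $b_i([a_i](\tau))=\sigma_i(y_i)$, we have $h(\tau)=g(\tau)$. Since each $[a_i]$ permutes $W\setminus\{0\}$, we have $\prod_{w\in W}h(w)=h(0)$. Now Lemma~\ref{lem:value}\,b), applied to $f:=g/h$, gives
\[
\log_pg(0)-\log_ph(0)=\sum_{w\in W}\log_pf(w)\in p^nA.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}

We extend $j_\frP$ to an embedding $\Q^c\to\Ce_p$ and drop it from the notation. Fix $n\ge1$ and put
\[
x:=\N_{F/L}(\psi_\frf),\qquad d:=|(\calO_k/\frp^s)^\times|,\qquad m:=s+en,\qquad\Lambda:=\frf\frp^m .
\]
Then $[K_n:F]=dp^{2n}$, and $d$ does not depend on $n$. Above $\frp$ the extension $F/L$ is unramified while $L_n/L$ is totally ramified. Hence $F\cap L_n=L$, and the restriction map
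\begin{equation}\label{eq:res}
\Gal(K_n/L_n)\longrightarrow\Gal(F/L)\quad\text{is surjective with kernel of order }d.
\end{equation}
We have $F\subseteq M$, and restriction identifies $\Gal(MK_n/M)$ with the inertia group $\Gal(K_n/F)$. For $M':=ML_n$ it follows that $\Gal(M'/M)\simeq\Gal(L_n/L)$ and $[MK_n:M']=d$.

The theory of complex multiplication \cite[Ch.~II, 1.4--1.9]{dS87} provides an elliptic curve $E/F$ with complex multiplication by $\calO_k$ and with the following properties.
\begin{itemize}
\item $E$ has good reduction at the primes above $\frp$.
\item $F(E[\frp^m])=k(\frf\frp^m)=K_n$, and each $\sigma\in\Gal(K_\infty/F)$ acts on $E[\frp^m]$ as multiplication by $\chiell(\sigma)$.
\end{itemize}
Namely, one takes a curve with Gr\"ossencharacter $\varphi\circ\N_{F/k}$, where $\varphi(\alpha\calO_k)=\alpha$ for $\alpha\equiv1\pmod\frf$. This character is unramified outside $\frf$. A prime of $F$ not dividing $\frf\frp$ has norm $\alpha\calO_k$ with $\alpha\equiv1\pmod\frf$, and its Frobenius acts as $\alpha$ on $E[\frp^m]$ and as $\sigma(\alpha\calO_k)$ on $K_\infty$. The second property follows from this by Chebotarev's theorem.

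The conjugates of $E$ over $k$ have the same two properties, and their period lattices run through all ideal classes. So we may assume that $E(\Ce)=\Ce/\Lambda$ as a complex torus with $\calO_k$-action.

Let $\calE$ be a smooth Weierstrass model of $E$ over $A$, and let $\calF$ be its formal group. The action of $\calO_k$ on $\calF$ extends $\Z_p$-linearly to $\calO_H=\calO_k\otimes\Z_p$, so we are in the setting of Section~\ref{sec:local}. As $p$ is not split, the reduction of $E$ is supersingular by Deuring's criterion \cite[Ch.~13, \S4]{La87}. All points of $p$-power order therefore lie in the kernel of reduction, and we identify them with the torsion points of $\calF$. In particular $W=p^{-n}\Lambda/\Lambda$.

Choose $u\in\frp^m$ with $u\equiv1\pmod{\fra\frf}$. The element $1-u$ lies in $\frf$ but not in $\frp$, so it generates the $\calO_k$-module $\frf/\Lambda=E[\frp^m]$. Let $\tau$ be the corresponding point of $\calF$. Then $\tau\notin W$ because $m>en$, and
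\begin{equation}\label{eq:tau}
M(\tau)=MK_n,\qquad\gamma_i(\tau)=[\chiell(\gamma_i)](\tau)\quad(i=1,2).
\end{equation}

\begin{proposition}\label{prop:series}
There is a power series $g\in A[[T]]^\times$ with
\[
g(\tau)=\eta_n^{12}\qquad\text{and}\qquad\prod_{w\in W}g(w)=g(0)=x^{12d}.
\]
\end{proposition}

\begin{proof}
Let $\calC$ be a set of integral ideals prime to $\fra\frf\frp$ whose Artin symbols run once through $\Gal(K_n/L_n)$. By (E1),
\[
G(z):=\prod_{\frc\in\calC}\Theta(u+z;\frc^{-1}\Lambda)
\]
is elliptic with respect to $\Lambda$, so it is a rational function on $E$ over $\Ce$. We first compute its values and then expand it on $\calF$.

From (E3) we get $G(1-u)=\eta_n^{12}$. Next let $0\le r\le m$. The ideal $u\frp^{-r}$ is integral and prime to $\fra\frf$, and its Artin symbol on $F$ is $\sigma(\frp)^{-r}$. Using (E1), then (E3) and \eqref{eq:res}, and finally (H1), we obtain
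\begin{equation}\label{eq:values}
\prod_{\frc\in\calC}\Theta(u;\frc^{-1}\frf\frp^r)
=\prod_{\frc\in\calC}\Theta\bigl(1;(u\frp^{-r}\frc)^{-1}\frf\bigr)
=\bigl(x^{12d}\bigr)^{\sigma(\frp)^{-r}}=x^{12d}.
\end{equation}
For $r=m$ this says that $G(0)=x^{12d}$. Each $\frc\in\calC$ is prime to $p$, so $p^{-n}\Lambda/\Lambda$ maps bijectively onto $p^{-n}\frc^{-1}\Lambda/\frc^{-1}\Lambda$. Since $p^{-n}\Lambda=\frf\frp^s$, property (E2) and the case $r=s$ of \eqref{eq:values} give
\[
\prod_{t\in p^{-n}\Lambda/\Lambda}G(t)=\prod_{\frc\in\calC}\Theta(u;\frc^{-1}\frf\frp^s)=x^{12d}.
\]

Put $\frn:=\fra\frf\prod_{\frc\in\calC}\frc$, an ideal prime to $p$. As $u\frf\subseteq\Lambda$, property (E1) shows that the zeros and poles of $G$ lie in $E[\frn]$. None of them is the origin, since $G(0)=x^{12d}\in F^\times$. The function $G$ is determined by its divisor and this value, so it is defined over $F(E[\frn])$. By good reduction this field is contained in $M$, and reduction is injective on $E[\frn]$ \cite[Ch.~VII, Prop.~3.1 and Prop.~4.1]{Sil09}.

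Thus the divisor of $G$ on the regular scheme $\calE$ consists of sections disjoint from the zero section, together with the irreducible special fibre taken with some multiplicity $c$. So $\varpi^{-c}G$ is a unit in a neighbourhood of the zero section. By (E3) the value $G(0)$ is a unit of $A$, whence $c=0$. The expansion of $G$ along the zero section is therefore a series $g\in A[[T]]^\times$. It agrees with $G$ on the kernel of reduction, and so it has the stated values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of \eqref{eq:beta}, Lemma~\ref{lem:90} applies to $\eta_n,\beta_{1,n},\beta_{2,n}\in M'$. It gives $y_1,y_2\in(M')^\times$ with
\[
\eta_n=y_1^{\gamma_2-1}y_2^{\gamma_1-1},\qquad v_{M'}(y_i)\equiv v_\frP(\kappa_i)\pmod{p^n}.
\]
The series $g$ of Proposition~\ref{prop:series} then satisfies $g(\tau)=(y_1^{12})^{\gamma_2-1}(y_2^{12})^{\gamma_1-1}$. As $M(\tau)/M'$ is totally ramified of degree $d$, we have $v_{M(\tau)}(y_i^{12})=12d\,v_{M'}(y_i)$. By \eqref{eq:tau} we may apply Theorem~\ref{thm:constant} with $\sigma_1=\gamma_2$ and $\sigma_2=\gamma_1$, and we find
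\[
12d\,\log_px\equiv12d\,\bigl(v_{M'}(y_1)\,\omega_2+v_{M'}(y_2)\,\omega_1\bigr)\pmod{p^nA}.
\]
Now let $n\to\infty$. The integers $v_{M'}(y_i)$ converge to $v_\frP(\kappa_i)$ in $\Z_p$, while $x$, $d$, $\omega_1$ and $\omega_2$ stay fixed. Dividing the resulting equality by $12d$, we get
\[
\log_px=v_\frP(\kappa_1)\,\omega_2+v_\frP(\kappa_2)\,\omega_1 .\qedhere
\]
\end{proof}

\end{document}
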